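\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calP}{\mathcal P}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thm_loop}{Theorem~\ref{loop}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\begin{document}

\title[Colored Links--Gould polynomials and the Jones polynomial]{The colored Links--Gould polynomials do not determine the Jones polynomial at any finite loop order}
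\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Li ask whether the colored Links--Gould polynomials of a knot determine its Jones polynomial, and they expect from the loop expansion that the answer is no.
We prove this at every finite loop order.
For each $m$ there is a Whitehead double whose colored Links--Gould polynomials are all congruent to $1$ modulo $(q-1)^m$, while its Jones polynomial differs from $1$ in order $6$.
We also show that a Taylor coefficient of the Jones polynomial is determined by a finite Taylor jet of these polynomials exactly when its order is at most $4$.
Our knots depend on $m$, so the question for exact equality remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:Introduction}

Let $K$ be a knot in $S^3$.
Two sequences of polynomials are attached to $K$ by the Lie algebra $\fsl_2$ and by the Lie superalgebra $\fsl(2|1)$.

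The \textit{colored Jones polynomial} $J_{K,n}(q)$ comes from the $n$--dimensional simple $\fsl_2$--module.
We normalize it to be $1$ on the unknot $\bigcirc$, so that $V_K(q) = J_{K,2}(q)$ is the Jones polynomial.
Its Taylor coefficients $v_d(K)$ are defined by
\[ V_K(e^h) = \sum_{d \ge 0} v_d(K)\, h^d. \]

The \textit{colored Links--Gould polynomial} $\LG_{K,n}(t,q)$, $n \ge 1$, comes from a one-parameter family of $4n$--dimensional simple $\fsl(2|1)$--modules, and the variable $t$ records the parameter \cite{LG,GHKKW}.
It is a Laurent polynomial, it is $1$ on the unknot, and it is multiplicative under connected sum.
Its expansion in powers of $q-1$ with $t$ held fixed is its \textit{loop expansion}; compare \cite{Ro}.

The even part of $\fsl(2|1)$ contains $\fsl_2$, so one may ask whether either sequence determines the other.
Garoufalidis and Li \cite{GL} proved that the colored Jones polynomials do not determine $\LG_{K,1}$, and Harper and Kohli \cite{HK} proved that they determine none of the $\LG_{K,n}$.
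The converse was left as a question.

\begin{question}[Garoufalidis--Li \cite{GL}]
\label{GLquestion}
Do the colored Links--Gould polynomials of a knot determine its Jones polynomial?
\end{question}

Garoufalidis and Li expect a negative answer on the grounds of the loop expansion, and state that they have no proof.
To say what the loop expansion does give, we use the following two relations.

\begin{definition}
\label{equivalence}
Let $m$ be a positive integer.
\begin{enumerate}
\item
Knots $K$ and $K'$ are \textit{$m$--loop equivalent} if, for every $n \ge 1$,
\[ \LG_{K,n}(t,e^h) - \LG_{K',n}(t,e^h) \in h^m\, \Q[t^{\pm 1}][[h]]. \]
\item
They are \textit{$m$--Taylor equivalent} if, for every $n \ge 1$ and every $u \in \C$,
\[ \LG_{K,n}(e^{uh},e^h) - \LG_{K',n}(e^{uh},e^h) \in h^m\, \C[[h]]. \]
\end{enumerate}
\end{definition}

The first relation implies the second.
It is much finer, since it compares infinitely many Vassiliev invariants of unbounded order.
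For instance, Ishii \cite{Is} showed that
\begin{equation}
\label{Ishii}
\LG_{K,1}(t,1) = \Delta_K(t)^2,
\end{equation}
so $1$--loop equivalent knots already have the same Alexander polynomial.
Neither relation changes if $q$ is replaced by a non-zero power of $q$, or if $t$ is multiplied by a power of $q$.

\subsection{Main Results}

Our main theorem answers Question~\ref{GLquestion} negatively at every finite loop order.
We write $W(C)$ for the untwisted Whitehead double of a knot $C$, with a fixed choice of clasp.

\begin{theorem}
\label{loop}
Let $d \ge 6$ and $m \ge 1$ be integers.
Then there is a knot $C$ such that
\begin{enumerate}
\item $W(C)$ is $m$--loop equivalent to the unknot, and
\item $V_{W(C)}(e^h) = 1 + c\,h^d + O(h^{d+1})$ with $c \ne 0$.
\end{enumerate}
\end{theorem}

The point is that $d$ stays fixed while $m$ grows.
The same behavior then occurs near every knot.

\begin{corollary}
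\label{everyknot}
Let $K$ be a knot, and let $d \ge 6$ and $m \ge 1$.
Then $v_d$ takes infinitely many values on the knots that are $m$--loop equivalent to $K$.
In particular, no $v_d$ with $d \ge 6$ is a function of finitely many orders of the loop expansions of the polynomials $\LG_{K,n}$, even when all colors $n$ are used.
\end{corollary}

For Taylor equivalence we find the exact threshold.

\begin{theorem}
\label{taylor}
\begin{enumerate}
\item If $K$ and $K'$ are $5$--Taylor equivalent, then $v_d(K) = v_d(K')$ for $d \le 4$.
\item For all $d \ge 5$ and $m \ge 1$ there is a knot $C$ that is $m$--Taylor equivalent to the unknot and has $v_d(C) \ne 0$.
\end{enumerate}
\end{theorem}

Other algebras of type $A$ do not help, unless they contain the Jones polynomial outright.
For a module $X$ over $\fg = \fsl(r|s)$, let $Q_{\fg,X}(K) \in \mathrm{End}(X)[[h]]$ be the quantum invariant of the $0$--framed long knot; see Subsection~\ref{Kontsevich}.

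\begin{theorem}
\label{typeA}
Let $S$ be a set of $k \ge 1$ positive integers with $2 \notin S$.
For every $m \ge 1$ there is a knot $C$ with the following properties.
\begin{enumerate}
\item $Q_{\fg,X}(C) \equiv \id \pmod{h^m}$ for every $\fg = \fsl(r|s)$ with $|r-s| \in S$ and every finite-dimensional $\fg$--module $X$.
\item For every $n \ge 2$, the series $J_{C,n}(e^h) - 1$ vanishes to order exactly $4k+1$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\label{scope}
\begin{enumerate}
\item
These results fall short of a full answer to Question~\ref{GLquestion}.
The knot $C$ depends on $m$, and we do not produce two knots with equal colored Links--Gould polynomials and different Jones polynomials.
What they show is that any rule recovering $V_K$ from the $\LG_{K,n}$ must be discontinuous in the $(q-1)$--adic topology, at every knot.
\item
The condition $2 \notin S$ in Theorem~\ref{typeA} is needed.
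When $|r-s| = 2$, the vector representation of $\fsl(r|s)$ gives the Jones polynomial.
\item
Separating weight systems by diagrams that vanish for one algebra and not for another is an idea of Vogel \cite{Vo}; see also Lieberum \cite{Li}.
The diagram in Proposition~\ref{DN} is a two-legged form of a degree three element of Vogel's algebra $\Lambda$.
Theorems~\ref{taylor} and \ref{typeA} follow from it by the realization theorem of Goussarov and Habiro.
The additional step in Theorem~\ref{loop} is the passage from Taylor equivalence to loop equivalence, for all colors at once.
\item
The effect of Whitehead doubling on the loop expansion of the Kontsevich integral was studied by Garoufalidis \cite{Ga}.
For results in a similar spirit on truncated HOMFLY polynomials of satellites, see Ito \cite{Ito}.
\end{enumerate}
\end{remark}

\section{Weight systems of two-legged diagrams}
\label{weights}

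The goal of this section is Proposition~\ref{DN}, which gives a diagram that is invisible to $\fsl(2|1)$ and visible to $\fsl_2$.
We first collect the facts about the Kontsevich integral that we use.
General references are \cite{BN1,CDM}.

\subsection{The Kontsevich integral and quantum invariants}
\label{Kontsevich}

Let $\calA$ be the graded $\Q$--algebra of Jacobi diagrams on an oriented line.
Let $\calP_d \subset \calA$ be the span of the connected diagrams of degree $d$.
It is known that
\begin{equation}
\label{dims}
\dim \calP_2 = \dim \calP_3 = 1, \qquad \dim \calP_4 = 2.
\end{equation}

We give knots the $0$--framing and normalize the Kontsevich integral by $Z(\bigcirc) = 1$.
Then $Z$ has rational coefficients, is group-like, and is multiplicative under connected sum \cite{LM}.
Hence
\[ \log Z(K) = \sum_{d \ge 2} z_d(K), \qquad z_d(K) \in \calP_d, \]
and each $z_d$ is additive under connected sum.

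Let $\fg = \fsl(r|s)$ with $N = r - s \ne 0$, where $s = 0$ is allowed.
Equip it with the form $\str(xy)$, and let $\Omega \in U(\fg)$ be the Casimir element of this form.
The universal weight system is an algebra homomorphism $\Phi_\fg$ from $\calA$ to the center of $U(\fg)$.
For a finite-dimensional $\fg$--module $X$, put
\begin{equation}
\label{Qdef}
Q_{\fg,X}(K) = \exp\Big( \sum_{d \ge 2} \Phi_\fg(z_d(K))\, h^d \Big)\Big|_X \ \in\ \mathrm{End}(X)[[h]].
\end{equation}

\begin{theorem}[\cite{LM,Ka} for Lie algebras, \cite{Ge} for Lie superalgebras]
\label{Geer}
The spaces $X[[h]]$, with $\fg$--linear $\C[[h]]$--maps as morphisms, form a ribbon category in which the long knot $K$ colored by $X$ acts by $Q_{\fg,X}(K)$.
For a simple highest weight module $X$, the scalar $Q_{\fg,X}(K)$ is the invariant of the long knot $K$ given by the module over $U_h(\fg)$ with the same highest weight.
\end{theorem}

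For $\fsl_2$ this says that $J_{K,n}(e^h)$ is the scalar \eqref{Qdef} on the $n$--dimensional simple module.

\begin{convention}
\label{family}
Let $X_{n,u}$ be the $4n$--dimensional simple $\fsl(2|1)$--module that defines $\LG_{K,n}$.
We choose the parameter $u$, which is an affine function of the highest weight, so that
\begin{equation}
\label{LGQ}
Q_{\fsl(2|1),\,X_{n,u}}(K) = \LG_{K,n}(e^{\kappa u h}, e^{\kappa h}).
\end{equation}
Here $\kappa \ne 0$ is a constant that depends only on the normalization of $q$.
For each $n$, this module is defined for all but finitely many $u$.
Each coefficient in $h$ on the right of \eqref{LGQ} is a polynomial in $u$, so an identity among such coefficients that holds for almost all $u$ holds for all $u$.
\end{convention}

\subsection{Chains of bubbles and cubes}

A \textit{two-legged diagram} is a connected Jacobi diagram with exactly two univalent vertices.
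If it has $2j > 0$ trivalent vertices, then attaching its legs to the line gives an element of $\calP_{j+1}$, which we denote by the same letter.
Joining a leg of $D$ to a leg of $D'$ gives a two-legged diagram $D \circ D'$, and we extend this operation bilinearly.

\begin{lemma}
\label{scalar}
For each two-legged diagram $D$ with a trivalent vertex there is a polynomial $a_D(x) \in \Z[x]$ such that
\[ \Phi_{\fg}(D) = a_D(r-s)\, \Omega \]
for every $\fg = \fsl(r|s)$ with $r \ne s$.
Moreover $a_{D \circ D'} = a_D\, a_{D'}$.
\end{lemma}

\begin{proof}
Put $N = r-s$.
Since $N \ne 0$, the algebra $\fgl(r|s)$ is the orthogonal sum of $\fg$ and its center.
Every edge of $D$ meets a trivalent vertex, and the bracket vanishes on the center.
So the bilinear form on $\fg$ defined by $D$ may be computed in $\fgl(r|s)$.

There the usual surface calculus applies \cite{BN1,FKV,Vo}.
We thicken $D$ to a surface in each of the ways obtained by keeping or reversing the cyclic order at each trivalent vertex.
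Each reversal contributes a sign, and each boundary component that meets no leg contributes a factor $N$.
The legs, labelled $x$ and $y$, contribute $\str(xy)$ if they lie on one boundary component, and $\str(x)\str(y)$ otherwise.
The latter is $0$ on $\fg$.

Thus the form equals $a_D(N) \str(xy)$, where $a_D$ depends only on $D$.
Equivalently, $D$ defines the endomorphism $a_D(N)\,\id$ of $\fg$.
Both assertions follow.
\end{proof}

Let $B$ be the diagram obtained by cutting one edge of the theta graph.
Let $E$ be the diagram obtained by cutting one edge of the $1$--skeleton of a cube.
In both cases the vertices are oriented by a planar embedding.
We write $B^j$ for the chain of $j$ copies of $B$.
Then $B^j \in \calP_{j+1}$ and $E \in \calP_5$.

\begin{lemma}
\label{values}
We have $a_B(x) = 2x$ and $a_E(x) = 2x^2(x^2+12)$.
\end{lemma}

\begin{proof}
Suppose that $D$ is obtained by cutting an edge of a planar trivalent graph $\Gamma$.
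Taking the trace of $a_D(N)\,\id$ on $\fsl_N$ gives
\[ (N^2-1)\, a_D(N) = w_\Gamma(N), \qquad w_\Gamma(N) = \sum_{M} (-1)^{|M|} N^{f(M)}. \]
Here $M$ runs over the sets of vertices of $\Gamma$, and $f(M)$ is the number of boundary components of the thickening in which the vertices of $M$ are reversed.

For the theta graph, $w_\Gamma(N) = 2N^3 - 2N$.
This gives $a_B$.

The cube has $8$ vertices and $12$ edges, so $f(M) \in \{6,4,2\}$.
It is $3$--connected, so $f(M) = 6$ only when $M$ is empty or contains every vertex.
Also $w_\Gamma(1) = 0$.
Therefore
\[ w_\Gamma(N) = N^2 (N^2-1)(2N^2 + b) \]
for some integer $b$.
For a planar trivalent graph with $v$ vertices, $w_\Gamma(2)$ is $2^{v/2}$ times the number of proper $3$--colorings of the edges \cite{BN2}.
The cube has $24$ such colorings.
Hence $12(8+b) = 16 \cdot 24$, and $b = 24$.
\end{proof}

\begin{proposition}
\label{DN}
For a positive integer $N$ put
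\[ D_N = (N^2+12)\, B^4 - 8N^2 E \ \in\ \calP_5. \]
Then $a_{D_N}(x) = 192\, x^2 (x^2 - N^2)$.
In particular, for every $d \ge 5$ the element
\[ P_d = B^{d-5} \circ D_1 \ \in\ \calP_d \]
satisfies $\Phi_{\fsl(2|1)}(P_d) = 0$ and $\Phi_{\fsl_2}(P_d) = 2304 \cdot 4^{d-5}\, \Omega$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{scalar} and \ref{values},
\[ a_{D_N}(x) = 16(N^2+12)x^4 - 16N^2x^2(x^2+12) = 192\,x^2(x^2-N^2). \]
So $a_{P_d}(x) = 192\,(2x)^{d-5}x^2(x^2-1)$.
Evaluate at $x = 1$ and at $x = 2$.
\end{proof}

\section{Taylor equivalence}
\label{section:taylor}

In this section we prove Theorems~\ref{taylor} and \ref{typeA}.
The diagrams of Section~\ref{weights} are turned into knots by the following result.

\begin{theorem}[Goussarov \cite{Gou}, Habiro \cite{Ha}; see also \cite{NS}]
\label{Habiro}
For every $d \ge 2$ and every $P \in \calP_d$ there are a knot $R$ and a positive integer $\rho$ such that $z_j(R) = 0$ for $j < d$ and $z_d(R) = \rho P$.
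\end{theorem}

\begin{lemma}
\label{realize}
Let $d \ge 2$, $P \in \calP_d$ and $M \ge d$.
Then there are a knot $C$ and a positive integer $\rho$ such that $z_d(C) = \rho P$ and $z_j(C) = 0$ for all other $j \le M$.
\end{lemma}

\begin{proof}
We induct on $M$.
The case $M = d$ is Theorem~\ref{Habiro}.
Suppose that $C$ works for $M$, and apply Theorem~\ref{Habiro} to $-z_{M+1}(C)$.
We get a knot $R$ and an integer $\rho' > 0$ with $z_j(R) = 0$ for $j \le M$ and $z_{M+1}(R) = -\rho' z_{M+1}(C)$.
By additivity, the connected sum of $R$ with $\rho'$ copies of $C$ works for $M+1$.
\end{proof}

\begin{proposition}
\label{companion}
Let $d \ge 5$ and $M \ge 1$.
Then there is a knot $C$ such that
\begin{enumerate}
\item $Q_{\fsl(2|1),X}(C) \equiv \id \pmod{h^M}$ for every finite-dimensional $\fsl(2|1)$--module $X$, and
\item for every $n \ge 2$, the series $J_{C,n}(e^h) - 1$ vanishes to order exactly $d$.
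\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M \ge d$.
Apply Lemma~\ref{realize} to the element $P_d$ of Proposition~\ref{DN}.
Then $\Phi_{\fsl(2|1)}(z_j(C)) = 0$ for all $j \le M$, and (1) follows from \eqref{Qdef}.

For $\fsl_2$, the first non-zero term in the exponent of \eqref{Qdef} is a non-zero multiple of $\Omega\, h^d$.
The Casimir element acts on the $n$--dimensional simple module by $(n^2-1)/2 \ne 0$.
This proves (2).
\end{proof}

The module $X$ in Proposition~\ref{companion}(1) need not be simple or semisimple.
We will need this in Section~\ref{doubles}.

\begin{proof}[Proof of Theorem~\ref{taylor}]
Assertion (2) follows from Proposition~\ref{companion} and \eqref{LGQ}, so we prove (1).

For $P \in \calP_d$ let $\omega(P)$ be the scalar by which $\Phi_{\fsl(2|1)}(P)$ acts on $X_{1,u}$.
The generators of $\fsl(2|1)$ act on $X_{1,u}$ by matrices that are polynomial in $u$.
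Hence $\omega \colon \calP_d \to \C[u]$ is a linear map.
By \eqref{Qdef} and \eqref{LGQ},
\begin{equation}
\label{logLG}
\log \LG_{K,1}(e^{\kappa uh}, e^{\kappa h}) = \sum_{d \ge 2} \omega(z_d(K))\, h^d.
\end{equation}

\begin{claim}
\label{injective}
The map $\omega$ is injective on $\calP_2$, on $\calP_3$ and on $\calP_4$.
\end{claim}

\begin{proof}
The eigenvalue of $\Omega$ on $X_{1,u}$ is a polynomial $\gamma(u)$ of degree $2$.
By Lemmas~\ref{scalar} and \ref{values}, $\omega(B^j) = 2^j \gamma(u) \ne 0$.
In view of \eqref{dims}, this settles $\calP_2$ and $\calP_3$.

For $\calP_4$ it suffices to find an element whose image has a non-zero coefficient of $u^4$, since that image is independent of $\omega(B^3)$.
By \eqref{Ishii}, the coefficient of $u^4h^4$ in \eqref{logLG} is $2\kappa^4$ times the coefficient of $y^4$ in $\log \Delta_K(e^y)$.
For the trefoil $T$ we have $\Delta_T(e^y) = 2\cosh y - 1$, and the latter coefficient is $-5/12$.
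So $z_4(T)$ is such an element.
\end{proof}

If $K$ and $K'$ are $5$--Taylor equivalent, then \eqref{logLG} gives $\omega(z_d(K)) = \omega(z_d(K'))$ for $d \le 4$.
By Claim~\ref{injective}, $z_d(K) = z_d(K')$ for $d \le 4$.
Applying \eqref{Qdef} to $\fsl_2$, we get $v_d(K) = v_d(K')$ for $d \le 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeA}]
Write $S = \{N_1, \dots, N_k\}$ and put $D = D_{N_1} \circ \dots \circ D_{N_k}$.
Each diagram in $D$ has $8k$ trivalent vertices, so $D \in \calP_{4k+1}$.
By Lemma~\ref{scalar} and Proposition~\ref{DN},
\[ a_D(x) = \prod_{i=1}^k 192\, x^2 (x^2 - N_i^2). \]
This vanishes when $|x| \in S$, and it does not vanish at $x = 2$.
Apply Lemma~\ref{realize} to $D$ with $M = \max\{m, 4k+1\}$, and argue as in the proof of Proposition~\ref{companion}.
\end{proof}

\section{Loop equivalence for Whitehead doubles}
\label{doubles}

In this section we prove the main theorem, which we repeat here.

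\begin{thm_loop}
Let $d \ge 6$ and $m \ge 1$ be integers.
Then there is a knot $C$ such that
\begin{enumerate}
\item $W(C)$ is $m$--loop equivalent to the unknot, and
\item $V_{W(C)}(e^h) = 1 + c\,h^d + O(h^{d+1})$ with $c \ne 0$.
\end{enumerate}
\end{thm_loop}

We have no control over the genus of the knots in Proposition~\ref{companion}, and they need not be loop equivalent to the unknot.
Doubling them bounds the genus, keeps them Taylor equivalent to the unknot, and moves the first non-trivial term of the Jones polynomial up by only one order.
The three lemmas below make this precise.

\subsection{The colored Links--Gould polynomials of a double}

\begin{lemma}
\label{doubleTaylor}
Suppose that $Q_{\fsl(2|1),X}(C) \equiv \id \pmod{h^M}$ for every finite-dimensional $\fsl(2|1)$--module $X$.
Then $W(C)$ is $M$--Taylor equivalent to the unknot.
\end{lemma}

\begin{proof}
The double $W(\bigcirc)$ is the unknot.
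Cut it open at a point near the clasp to get a long knot.
The long knot $W(C)$ is obtained from it by replacing two adjacent, oppositely oriented strands with the $0$--framed parallel of the long knot $C$.

Color by $X = X_{n,u}$ and work in the ribbon category of Theorem~\ref{Geer}.
The inserted tangle acts on $X \otimes X^*$ as the long knot $C$ colored by the module $X \otimes X^*$.
This is $Q_{\fsl(2|1),\,X \otimes X^*}(C)$, which is congruent to the identity modulo $h^M$ by hypothesis.
The rest of the diagram does not depend on $C$, and it contributes morphisms defined over $\C[[h]]$.
Hence
\[ Q_{\fsl(2|1),X}(W(C)) \equiv Q_{\fsl(2|1),X}(W(\bigcirc)) = \id \pmod{h^M}. \]
The lemma follows from Convention~\ref{family}.
\end{proof}

We pass from Taylor equivalence to loop equivalence by means of a genus bound that does not depend on the color.

\begin{theorem}[\cite{KT} for $n=1$, \cite{GHKKW} in general]
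\label{genus}
Let $K$ be a knot of Seifert genus $g$.
For every $n \ge 1$, the exponents of $t$ in $\LG_{K,n}(t,q)$ lie in an interval of length $4g$.
\end{theorem}

\begin{lemma}
\label{interpolation}
Let $K$ be a knot of genus at most one.
If $K$ is $(m+15)$--Taylor equivalent to the unknot, then it is $m$--loop equivalent to the unknot.
\end{lemma}

\begin{proof}
Fix $n$.
By Theorem~\ref{genus}, at most six powers of $t$ occur in $\LG_{K,n} - 1$.
Allowing zero coefficients, we may write
\[ \LG_{K,n}(t,e^h) - 1 = \sum_{j=1}^6 f_j(h)\, t^{e_j} \]
with distinct integers $e_1, \dots, e_6$ and with $f_j \in \Q[[h]]$.
Substituting $t = e^{uh}$ for $u = 0, 1, \dots, 5$ gives
\[ \sum_{j=1}^6 \big(e^{e_j h}\big)^u f_j(h) \equiv 0 \pmod{h^{m+15}}. \]
The matrix of this system is a Vandermonde matrix, with determinant
\[ \prod_{i<j} \big(e^{e_j h} - e^{e_i h}\big). \]
Each of the $15$ factors is $h$ times a unit of $\Q[[h]]$.
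By Cramer's rule, $f_j \equiv 0 \pmod{h^m}$ for every $j$.
\end{proof}

\subsection{The Jones polynomial of a double}

The next lemma is the first case of Tanaka's formula for the colored Jones polynomials of doubles \cite{Ta}.
We include the short computation.

\begin{lemma}
\label{doubleJones}
If $J_{C,3}(e^h) - 1$ vanishes to order exactly $j$, then $V_{W(C)}(e^h) - 1$ vanishes to order exactly $j+1$.
\end{lemma}

\begin{proof}
We use the Kauffman bracket, with $q = A^{-4}$.
Let $z$ be the core of the solid torus and put $\epsilon = z^2 - 1$.
Placing $\epsilon$ along the $0$--framed knot $C$ gives the bracket $(A^4 + 1 + A^{-4})\, J_{C,3}(q)$.

Resolve the two crossings of the clasp in the Whitehead pattern.
One state is a single contractible loop.
The other three consist of two parallel cores, with one extra small circle in one of them.
Together these three contribute
\[ \big(2 + A^{\mp 2}(-A^2 - A^{-2})\big) z^2 = (1 - A^{\mp 4})\, z^2, \]
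where the sign depends on the clasp.
So the pattern equals $(1 - A^{\mp 4})\,\epsilon$ plus a multiple of the empty link.

The empty link contributes equally to $W(C)$ and to $W(\bigcirc)$, and the two doubles have the same framing.
Subtracting and normalizing, we obtain
\[ V_{W(C)}(q) - 1 = \pm A^{k}\, \frac{(1 - A^{\mp 4})(A^4 + 1 + A^{-4})}{A^2 + A^{-2}}\, \big(J_{C,3}(q) - 1\big) \]
for some integer $k$.
With $A = e^{-h/4}$, the factor in front of $J_{C,3}(q) - 1$ has a simple zero at $h = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loop}]
Since $d - 1 \ge 5$, we may apply Proposition~\ref{companion} with $d-1$ in place of $d$ and with $M = m+15$.
Let $C$ be the resulting knot.

By Lemma~\ref{doubleTaylor}, $W(C)$ is $(m+15)$--Taylor equivalent to the unknot.
It bounds a Seifert surface of genus one, so Lemma~\ref{interpolation} gives (1).

The series $J_{C,3}(e^h) - 1$ vanishes to order exactly $d-1$, so Lemma~\ref{doubleJones} gives (2).
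\end{proof}

\section{Proof of Corollary~\ref{everyknot}}
\label{corollary}

\begin{proof}[Proof of Corollary~\ref{everyknot}]
Take $W(C)$ and $c \ne 0$ as in Theorem~\ref{loop}.
For $j \ge 0$ let $K_j$ be the connected sum of $K$ with $j$ copies of $W(C)$.
For every $n$ we have
\[ \LG_{K_j,n} = \LG_{K,n} \cdot \big(\LG_{W(C),n}\big)^j, \]
so $K_j$ is $m$--loop equivalent to $K$.
On the other hand,
\[ V_{K_j}(e^h) = V_K(e^h)\big(1 + jc\,h^d + O(h^{d+1})\big). \]
Since $v_0(K) = 1$, it follows that $v_d(K_j) = v_d(K) + jc$.
These values are distinct.
\end{proof}

Loop equivalence implies Taylor equivalence, so Theorem~\ref{taylor}(1) shows that $v_2$, $v_3$ and $v_4$ are constant on each $5$--loop equivalence class.
By Corollary~\ref{everyknot}, the coefficients $v_d$ with $d \ge 6$ are constant on no $m$--loop equivalence class.
Besides Question~\ref{GLquestion} itself, this leaves one coefficient.

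\begin{question}
Is there, for every $m$, a knot $K$ that is $m$--loop equivalent to the unknot and has $v_5(K) \ne 0$?
\end{question}

\end{document}
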